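\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\He}{\mathcal H_\e}
\newcommand{\cS}{\mathcal S}
\newcommand{\ul}{\underline u}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{\Large\bf A short proof of the singular limit for selection-mutation
models with heavy-tailed mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mirrahimi's theorem on a selection-mutation equation
with a rescaled fractional laplacian: the Hopf-Cole transform of the density
converges to the smallest viscosity supersolution of a Hamilton-Jacobi equation
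among those with a logarithmic modulus of continuity. The proof rests on two
applications of the maximum principle at a fixed value of the small parameter.
A quadratic barrier gives the lower bounds and the logarithmic modulus. A
doubling of the trait variable compares the solution directly with any such
supersolution, which therefore needs no regularization. The same argument
identifies the initial value of the limit.
\end{abstract}

\noindent\textbf{AMS Class. No:} 35K57, 35B25, 47G20, 49L25, 92D15

\section{Introduction}

\subsection{Model and motivation}

Fix $\al\in(0,1)$ and $d\geq1$. For $k>0$, $\nu\in S^{d-1}$ and $h\in\R^d$, set
\[
d\mu=m(k)\,dS\,dk,\qquad m(k)=\frac{e^k}{(e^k-1)^{1+2\al}},\qquad
h_\e=(e^{\e k}-1)\nu,\qquad \ell(h)=\log(1+|h|).
\]
Integrals against $\mu$ are always taken first in $\nu$ and then in $k$. We
consider the limit $\e\to0$ in
\begin{equation}\label{SMe}
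\begin{cases}
\e\,\p_t n_\e=L_\e n_\e+n_\e R(x,I_\e(t)),\qquad t>0,\ x\in\R^d,\\
I_\e(t)=\int_{\R^d}n_\e(t,x)\,dx,\qquad n_\e(0,\cdot)=n_\e^0,
\end{cases}
\end{equation}
where
\[
L_\e f(x)=\int\big(f(x+h_\e)-f(x)\big)\,d\mu .
\]
The unknown $n_\e$ is the density of individuals carrying the trait $x$. They
compete through their total number $I_\e$, and $L_\e$ describes their mutations.
For $\e=1$, $-L_\e$ is a multiple of $(-\Delta)^\al$, and the model comes from
\cite{JMW}. The scaling is due to M\'el\'eard and Mirrahimi \cite{MM}.

For thin-tailed mutations, such limits are described by constrained
Hamilton-Jacobi equations \cite{DJMP,PB,BMP}. The Hamiltonian associated with
\eqref{SMe} is
\begin{equation}\label{H}
H(p)=\int\big(e^{kp\cdot\nu}-1\big)\,d\mu=\int\big(\cosh(kp\cdot\nu)-1\big)\,d\mu .
\end{equation}
It is infinite for $|p|>2\al$, and the usual stability argument for
subsolutions breaks down. Growth rates independent of $x$ were treated in
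\cite{MM} for a restricted class of initial data. The general result is
Theorem 1.1 of Mirrahimi \cite{M}, and our purpose is to prove it more simply.

We know of no proof of this theorem other than the original one. Hamiltonians
with infinite values also arise from kernels with exponential tails. These were
studied by Br\"andle and Chasseigne \cite{BC} and, for selection-mutation
models, by Jeddi, first with Lipschitz estimates and semi-relaxed limits
\cite{J1}, then with a Feynman-Kac formula and an extended large deviation
principle \cite{J2}. In those works the jumps are scaled linearly. The tails
then impose a gradient constraint on the limit, but not the nonlocal
logarithmic constraint in \eqref{max} below.

\subsection{Assumptions}

The hypotheses are those of \cite{M}. For some constants $0<I_m<I_M$ and
$K_1,K_2>0$,
\begin{gather}
\min_{x}R(x,I_m)=0,\qquad \max_{x}R(x,I_M)=0,\label{R1}\\
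-K_1\leq\p_IR(x,I)\leq-K_1^{-1},\qquad
\sup_{I_m/2\leq I\leq2I_M}\|R(\cdot,I)\|_{W^{2,\infty}(\R^d)}<K_2.\label{R2}
\end{gather}
We write $u_\e=\e\log n_\e$ and $u_\e^0=\e\log n_\e^0$. For some $0<A<\al$ and
$C_0,C_1>0$,
\begin{gather}
u_\e^0\text{ is continuous and }u_\e^0\to u^0\text{ locally uniformly in }\R^d,
\label{u0}\\
n_\e^0(x)\leq C_0\big(C_1(1+|x|^2)\big)^{-A/\e},\qquad I_m\leq I_\e(0)\leq I_M.
\label{n0}
\end{gather}
As in \cite{M}, the solution of \eqref{SMe} for fixed $\e$ is taken as given and
is classical. It is positive, continuous and bounded on each strip
$[0,T]\times\R^d$, it is $C^1$ in $t$ and $C^2$ in $x$ for $t>0$, and it belongs
to $C([0,\infty);L^1(\R^d))$.

\subsection{Main result and plan of the paper}

The limit problem, whose supersolutions are defined in Definition
\ref{def:super}, is
\begin{equation}\label{HJ}
\p_tu-H(D_xu)=R(x,I(t)),\qquad u(0,\cdot)=u^0.
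\end{equation}

\begin{theorem}\label{th:main}
Assume \eqref{R1}--\eqref{n0}. Every sequence $\e\to0$ has a subsequence along
which $I_\e$ converges pointwise in $(0,\infty)$ to a nondecreasing function
$I$, and $u_\e$ converges locally uniformly in $(0,\infty)\times\R^d$ to a
function $u\in C([0,\infty)\times\R^d)$ with the following properties.
\begin{enumerate}
\item[(a)] For all $t>0$ and $x,h\in\R^d$,
\begin{equation}\label{max}
\|D_xu\|_{L^\infty}\leq2\al,\qquad u(t,x+h)-u(t,x)\leq2\al\,\ell(h).
\end{equation}
\item[(b)] For this $I$, $u$ is a viscosity supersolution of \eqref{HJ}, and
$u\leq w$ in $(0,\infty)\times\R^d$ for every viscosity supersolution $w$ of
\eqref{HJ} satisfying \eqref{max}.
\item[(c)] $\max_{x}u(t,x)=0$ for all $t>0$.
\item[(d)] Let $0<r<t_0$, $\xi>0$ and $\vp\in C^2((0,\infty)\times\R^d)$.
Suppose that the maximum of $u-\vp$ over $[t_0-r,t_0+r]\times\R^d$ is attained
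at $(t_0,x_0)$, and that
\begin{equation}\label{test}
\vp(t,x+h)-\vp(t,x)\leq(2\al-\xi)\,\ell(h)\qquad
\text{for }(t,x)\in B_r(t_0,x_0),\ h\in\R^d.
\end{equation}
Then
$\p_t\vp(t_0,x_0)-H(D_x\vp(t_0,x_0))\leq\limsup_{s\to t_0}R(x_0,I(s))$.
\item[(e)] $u(0,x)=\widehat u^{\,0}(x):=\sup_y\{u^0(y)-2\al\,\ell(x-y)\}$. If
$\widehat u^{\,0}=u^0$, the convergence is locally uniform in
$[0,\infty)\times\R^d$.
\end{enumerate}
\end{theorem}

The convergence and (a)--(d) constitute Theorem 1.1 of \cite{M}. The maximum in
(d) is global in $x$, as it is in \cite[Section 5]{M}. Part (e) is an addition
which specifies what happens at $t=0$. Since $\ell$ is subadditive,
$\widehat u^{\,0}$ is the smallest function above $u^0$ satisfying \eqref{max}.
Locally uniform convergence up to $t=0$ would force $u^0$ itself to satisfy
\eqref{max}. It thus fails for the admissible data
$n_\e^0=I_m(\pi\e)^{-d/2}e^{-|x|^2/\e}$, and (e) provides it in every case where
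it can hold.

\medskip
The proof in \cite{M} adds a small constant to the density, passes to the limit
in the resulting obstacle problem, and removes the obstacle afterwards. The
modulus \eqref{max} is first obtained at a dense set of contact points, and the
initial condition is first obtained in a relaxed form. To compare the two
semi-relaxed limits, the lower one is turned into a smooth strict
supersolution. This takes an inf-convolution in time, a mollification, and an
estimate on the set of times at which the inf-convolution meets the jumps of
$I$.

Two observations replace all of these steps.
\begin{itemize}
\item Once the large jumps are regarded as a source term, the linear equation
for $n_\e$ has explicit polynomial subsolutions. The resulting inequality
\eqref{barrier} yields the finiteness of the limit, its initial condition and
\eqref{max}.
\item The function $u_\e$ is already smooth, so it can be used to test a rough
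supersolution. At a maximum point in the doubled trait variable, moving one
point controls the small jumps, and moving both points controls the large ones.
This gives Proposition \ref{prop:upper}, from which convergence, minimality and
continuity in time all follow. The upper semi-relaxed limit is never used.
\end{itemize}

Several ingredients are borrowed. The a priori bounds of Section
\ref{sec:reg} are those of \cite{M}, and the monotonicity argument for $I_\e$ is
due to Perthame and Barles \cite{PB}. The lower semi-relaxed limit comes from
\cite{BP}, and we check its supersolution property as in \cite{M}. We also keep
from \cite{M}, which builds on \cite{BC}, the plan of bounding $u_\e$ by
supersolutions, the factor $\theta<1$ that makes the tails integrable, and the
use of a time integral to absorb an $L^1$ error \cite{I,LP}. Doubling variables
between an approximate problem and its limit goes back to Crandall and Lions
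\cite{CL}, and translating both points is customary for nonlocal equations
\cite{BI}. We prove below everything we use, apart from elementary facts on
viscosity test functions \cite{B}.

\medskip
Section \ref{sec:reg} contains the a priori estimates. Section \ref{sec:conv}
establishes the convergence of $u_\e$ using Proposition \ref{prop:upper}, which
is proved in Section \ref{sec:upper}. Section \ref{sec:thm} completes the proof
of Theorem \ref{th:main}. The letters $C$ and $c$ stand for positive constants
independent of $\e$, and $\e$ is always taken small enough.

\section{Regularity estimates}\label{sec:reg}

Besides symmetry, we use three properties of the kernel:
\begin{equation}\label{kernel}
\ell(h_\e)=\e k,\qquad m(k)\geq e^{-2\al k},\qquad
\int k^2e^{\beta k}\,d\mu<\infty\quad\text{for }\beta<2\al .
\end{equation}
Let $H_M$ be the integral \eqref{H} restricted to $k\leq M$. The functions $H_M$
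are convex, continuous, and increase to $H$. Thus $H$ is convex and lower
semicontinuous, and $H(0)=0$. By \eqref{kernel} it is finite, hence continuous,
in $\{|p|<2\al\}$. The equation for $u_\e$ reads
\begin{equation}\label{ue}
\p_tu_\e=\He[u_\e]+R(x,I_\e),\qquad
\He[f](x)=\int\Big(e^{(f(x+h_\e)-f(x))/\e}-1\Big)\,d\mu .
\end{equation}

\begin{lemma}\label{lem:H}
Let $\Lambda>0$, $|p|\leq\Lambda$ and $\beta<2\al$. Let
$f:\R^d\to[-\infty,\infty)$ be continuous, bounded above, and finite and $C^2$
near $x$.
\begin{enumerate}
\item[(i)] If $f(x+h)-f(x)\geq p\cdot h-\Lambda|h|^2$ for $|h|\leq1/\Lambda$,
then for each $M>0$,
\[
\He[f](x)\geq H_M(p)-\mu\{k>M\}-o(1).
\]
\item[(ii)] If $f(x+h)-f(x)\leq p\cdot h+\Lambda|h|^2$ for $|h|\leq1/\Lambda$,
and $f(x+h)-f(x)\leq\beta\ell(h)$ for all $h$, then
\[
\He[f](x)\leq H(p)+o(1).
\]
\end{enumerate}
The terms $o(1)$ tend to zero with $\e$, at a rate depending only on
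$(\Lambda,M)$ in (i) and only on $(\Lambda,\beta)$ in (ii).
\end{lemma}

\begin{proof}
For $k\leq M$ and small $\e$ we have $|h_\e|\leq1/\Lambda$ and
\[
\exp\big((p\cdot h_\e\pm\Lambda|h_\e|^2)/\e\big)
=e^{kp\cdot\nu}+O_{\Lambda,M}(\e k^2).
\]
The contribution of $k\leq M$ to $\He[f](x)$ is therefore at least
$H_M(p)-O_{\Lambda,M}(\e)$ in case (i), and at most $H(p)+O_{\Lambda,M}(\e)$ in
case (ii). The contribution of $k>M$ is always at least $-\mu\{k>M\}$. In case
(ii) it is at most $\int_{k>M}e^{\beta k}d\mu$, which vanishes as $M\to\infty$.
\end{proof}

\begin{prop}\label{prop:reg}
For all $t\geq0$ and $x\in\R^d$,
\begin{equation}\label{bounds}
I_m\leq I_\e(t)\leq I_M,\qquad u_\e(t,x)\leq C(1+t)-A\log(1+|x|^2).
\end{equation}
Along a subsequence, $I_\e$ converges pointwise in $(0,\infty)$ to a
nondecreasing function $I$, and
\begin{equation}\label{Ipm}
I(t^-)\leq\liminf I_\e(t_\e)\leq\limsup I_\e(t_\e)\leq I(t^+)
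\qquad\text{whenever }t_\e\to t>0.
\end{equation}
\end{prop}

\begin{proof}
(i) [The total population] If $f\in W^{2,\infty}$, then
$|f(x+h)+f(x-h)-2f(x)|\leq C\|f\|_{W^{2,\infty}}\ell(h)^2$, so that
$\|L_\e f\|_\infty\leq C\e^2\|f\|_{W^{2,\infty}}$ by \eqref{kernel}. The
symmetry of $L_\e$ gives
\[
\e\frac{d}{dt}\int n_\e f\,dx=\int n_\e\,(L_\e f+Rf)\,dx ,
\]
first for compactly supported $f$, and then for all $f\in W^{2,\infty}$ by
cut-off and dominated convergence. Taking $f=1$, we find
$\e I_\e'=J_\e:=\int n_\e R(x,I_\e)\,dx$. By \eqref{R1}--\eqref{R2}, $J_\e$ is
negative when $I_\e>I_M$ and positive when $I_\e<I_m$. The first bound in
\eqref{bounds} follows.

Taking $f=R(\cdot,I)$ and using the chain rule, we get
\[
\e J_\e'=\int n_\e\,(L_\e R+R^2)\,dx+J_\e\int n_\e\,\p_IR\,dx .
\]
Thus $\e J_\e'\geq-C\e^2-cJ_\e$ wherever $J_\e<0$, with $c=I_m/K_1$. Since
$|J_\e(0)|\leq K_2I_M$, this gives $J_\e\geq-C\e^2-Ce^{-ct/\e}$. Hence
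$I_\e(t)+C\e t-Ce^{-ct/\e}$ is nondecreasing for $C$ large. Helly's theorem,
applied to these functions, gives the convergence. Comparing their values at
$t_\e$ and at $t\pm\eta$, and letting $\eta\to0$, gives \eqref{Ipm}.

\smallskip
(ii) [The decay at infinity] The function $\sqrt{1+|x|^2}$ is $1$-Lipschitz and
at least $1$, so
\begin{equation}\label{log}
\big|\log(1+|x+h|^2)-\log(1+|x|^2)\big|\leq2\ell(h).
\end{equation}
Let $\psi=-A\log(1+|x|^2)$. Its Hessian is bounded and $|D\psi|\leq A$. Lemma
\ref{lem:H}(ii) with $\beta=2A$ shows that $\He[\psi]\leq C$. For $C$ large,
$\bar n=e^{(\psi+C(1+t))/\e}$ therefore satisfies
$\e\p_t\bar n\geq L_\e\bar n+R(x,I_\e)\bar n$, and $\bar n(0,\cdot)\geq n_\e^0$
by \eqref{n0}. The maximum principle gives $n_\e\leq\bar n$. Indeed, $L_\e\psi$
is bounded, and if $\e\kappa>\|L_\e\psi\|_\infty$ and $\eta>0$, the function
$e^{-K_2t/\e}(n_\e-\bar n)+\eta(\psi-\kappa t)$ tends to $-\infty$ as
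$|x|\to\infty$ and cannot have a positive maximum on $[0,T]\times\R^d$.
\end{proof}

From now on $\e$ runs along this subsequence.

\section{Convergence of $u_\e$ to a viscosity supersolution of \eqref{HJ}}
\label{sec:conv}

As $I$ is nondecreasing and $R$ decreases in $I$, the lower and upper limits of
$R(x,I(s))$ as $s\to t$ are $R(x,I(t^+))$ and $R(x,I(t^-))$ respectively.

\begin{definition}\label{def:super}
A locally bounded lower semicontinuous function $w$ on $[0,\infty)\times\R^d$ is
a viscosity supersolution of \eqref{HJ} if $w(0,\cdot)\geq u^0$ and
\begin{equation}\label{super}
\p_t\vp(t,x)\geq H(D_x\vp(t,x))+R(x,I(t^+))
\end{equation}
whenever $\vp\in C^2$ and $w-\vp$ has a local minimum at $(t,x)$ with $t>0$.
\end{definition}

The right-hand side of \eqref{super} is lower semicontinuous in $(t,x,D_x\vp)$.
As usual, one may therefore use $C^1$ test functions, by making the minimum
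strict and approximating $\vp$ in $C^1$.

For $s\geq0$, let $\cS(s)$ be the set of lower semicontinuous functions
$w:[s,\infty)\times\R^d\to\R$ which satisfy \eqref{max} for $t\geq s$ and the
viscosity inequality \eqref{super} for $t>s$. A function which has these
properties for $t>0$, and is bounded on bounded sets, becomes an element of
$\cS(0)$ when we set
\begin{equation}\label{trace}
w(0,x)=\liminf_{t\downarrow0}w(t,x).
\end{equation}
Indeed, \eqref{max} passes to this limit, and the uniform Lipschitz bound makes
the extension lower semicontinuous.

We introduce the lower semicontinuous function
\[
\ul(t,x)=\liminf_{\e\to0,\ (t',x')\to(t,x)}u_\e(t',x'),\qquad t\geq0,\ x\in\R^d,
\]
and the constant $K_3=K_2+\mu\{k>1\}$.

\begin{prop}\label{prop:lower}
For $t>0$, $\ul$ satisfies \eqref{max} and the viscosity inequality
\eqref{super}. Moreover,
\begin{equation}\label{lower}
u^0(x)-K_3t\leq\ul(t,x)\leq0\quad(t\geq0),\qquad
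\ul(t,x)\geq\ul(s,x)-K_3(t-s)\quad(t>s>0).
\end{equation}
\end{prop}

\begin{prop}\label{prop:upper}
Let $s\geq0$ and $w\in\cS(s)$. If $(u_\e-w)_+(s,\cdot)\to0$ locally uniformly in
$\R^d$, then $(u_\e-w)_+\to0$ locally uniformly in $[s,\infty)\times\R^d$.
\end{prop}

Proposition \ref{prop:lower} is proved at the end of this section and
Proposition \ref{prop:upper} in the next one. We first show that they imply the
convergence.

\begin{proof}[Proof of the convergence and of Theorem \ref{th:main}(e)]
Set $u=\ul$ for $t>0$, and define $u(0,\cdot)$ by \eqref{trace}. By Proposition
\ref{prop:lower}, $u\in\cS(0)$, $u\leq0$ and $u(0,\cdot)\geq u^0$. Proposition
\ref{prop:upper} with $w=u$ gives
\begin{equation}\label{half}
(u_\e-u)_+\to0\qquad\text{locally uniformly in }[0,\infty)\times\R^d.
\end{equation}
Next let $s\geq0$, $0<\theta<1$ and
$C_\theta=K_2+\max_{|p|\leq2\al\theta}H(p)$. The function
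$w(t,x)=\theta u(s,x)+C_\theta(t-s)$ is $2\al\theta$-Lipschitz in $x$, so it
belongs to $\cS(s)$. Also $w(s,\cdot)\geq u(s,\cdot)$, because $u\leq0$. By
\eqref{half}, Proposition \ref{prop:upper} applies to $w$. Together with
\eqref{lower}, it gives
\begin{equation}\label{time}
u(s,x)-K_3(t-s)\leq u(t,x)\leq\theta u(s,x)+C_\theta(t-s),\qquad0\leq s<t.
\end{equation}
Since $u$ is locally bounded and $\theta$ is arbitrary, $u$ is continuous on
$[0,\infty)\times\R^d$. The definition of $\ul$ now shows that
$(u-u_\e)_+\to0$ uniformly on every compact set where $\ul\geq u$. With
\eqref{half}, this proves the locally uniform convergence for $t>0$.

For $s=0$, the proof of the upper bound in \eqref{time} also works with
$\widehat u^{\,0}$ in place of $u(0,\cdot)$, because
$u^0\leq\widehat u^{\,0}\leq0$. Letting $t\to0$ and $\theta\to1$ gives
$u(0,\cdot)\leq\widehat u^{\,0}$. The opposite inequality holds by the
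minimality of $\widehat u^{\,0}$. Finally, if $\widehat u^{\,0}=u^0$, then
$\ul\geq u$ also at $t=0$ by \eqref{lower}, so the convergence holds up to $t=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
(i) [A quadratic barrier] Let $L_\e^1$ be the part of $L_\e$ with $k\leq1$, and
let
\[
G_\e(t,x)=\int_{k>1}n_\e(t,x+h_\e)\,d\mu .
\]
Fix $r,T>0$. We claim that, for $\e$ small and all $0\leq s\leq t\leq T$ and
$x\in\R^d$,
\begin{equation}\label{barrier}
n_\e(t,x)\geq\frac12e^{-K_3(t-s)/\e}\Big(a+\frac{t-s}{\e}\,b\Big),\qquad
a=\inf_{B_r(x)}n_\e(s,\cdot),\quad b=\inf_{[s,t]\times B_r(x)}G_\e .
\end{equation}
By the choice of $K_3$, the function $N(\tau,y)=e^{K_3(\tau-s)/\e}n_\e(\tau,y)$
satisfies $\e\p_\tau N-L_\e^1N\geq G_\e$ for $\tau>s$. Put
$\sigma_\e=\int_{k\leq1}|h_\e|^2d\mu=O(\e^2)$ and
\[
q(\tau,y)=1-\frac{|y-x|^2+\sigma_\e(\tau-s)/\e}{r^2},\qquad
z(\tau,y)=\Big(a+\frac{\tau-s}{\e}\,b\Big)q(\tau,y).
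\]
Then $\e\p_\tau q=L_\e^1q$, so $\e\p_\tau z-L_\e^1z=bq\leq G_\e$ in
$(s,t]\times B_r(x)$. We have $z\leq N$ at $\tau=s$, and $z\leq0<N$ outside
$B_r(x)$. Hence, for $\eta>0$, $z-N-\eta(\tau-s)$ cannot have a positive maximum
on $[s,t]\times\R^d$, and so $z\leq N$. As $q(t,x)=1-O(\e)\geq1/2$, we obtain
\eqref{barrier}.

\smallskip
(ii) [Proof of \eqref{lower}] Apply \eqref{barrier} at points
$(t_\e,x_\e)\to(t,x)$ and keep only the term $a$:
\[
u_\e(t_\e,x_\e)\geq\inf_{B_r(x_\e)}u_\e(s,\cdot)-K_3(t_\e-s)-\e\log2 .
\]
Let $\e\to0$ and then $r\to0$. This gives the two lower bounds, using
\eqref{u0} when $s=0$ and the definition of $\ul$ when $0<s<t$. If
$\ul(t,x)>0$, then $n_\e(t,\cdot)\geq e^{c/\e}$ on a fixed ball, which
contradicts $I_\e\leq I_M$.

\smallskip
(iii) [Proof of \eqref{max}] Fix $h\neq0$ and $0<r<t$, and consider
\[
E_\e=\Big\{(k,\nu):\ \big|k-\ell(h)/\e\big|\leq1,\ \
\big||h|\nu-h\big|<r/2\Big\}.
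\]
For small $\e$ we have $k>1$ and $|h_\e-h|<r$ on $E_\e$. By \eqref{kernel},
$\mu(E_\e)\geq c\,e^{-2\al\ell(h)/\e}$, with $c$ depending on $r$ and $h$. Apply
\eqref{barrier} at $(t_\e,x_\e)\to(t,x)$ with $s=t_\e-r$, and keep only the term
$b$:
\[
u_\e(t_\e,x_\e)\geq\inf_{[t_\e-r,\,t_\e]\times B_{2r}(x_\e+h)}u_\e
-2\al\,\ell(h)-K_3r-o(1).
\]
Letting $\e\to0$ and then $r\to0$ gives $\ul(t,x)\geq\ul(t,x+h)-2\al\ell(h)$.
The gradient bound follows because $\ell(h)\leq|h|$.

\smallskip
(iv) [Proof of \eqref{super}] Let $\ul-\vp$ have a local minimum at $(t,x)$,
$t>0$, which we may assume strict. Along a subsequence, $u_\e-\vp$ attains its
minimum over a fixed small ball centered at $(t,x)$ at points
$(t_\e,x_\e)\to(t,x)$. By \eqref{ue} and Lemma \ref{lem:H}(i),
\[
\p_t\vp(t_\e,x_\e)\geq H_M(D_x\vp(t_\e,x_\e))-\mu\{k>M\}
+R(x_\e,I_\e(t_\e))-o(1).
\]
We let $\e\to0$, using \eqref{Ipm}, and then $M\to\infty$.
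\end{proof}

\section{Proof of Proposition \ref{prop:upper}}\label{sec:upper}

(i) [Localization] For $T,\lambda>0$, define on $[0,T]\times\R^d$
\begin{equation}\label{ve}
v_\e=\e\log\big[(n_\e-\zeta_\e)_+\big]\in[-\infty,\infty),\qquad
\zeta_\e(t)=e^{(K_2(t-T)-\lambda)/\e}.
\end{equation}
By this definition and \eqref{bounds}, there is a radius $\rho$, depending on
$T$ and $\lambda$ but not on $\e$, such that
\begin{equation}\label{veue}
v_\e\leq u_\e\leq\max(v_\e,-\lambda)+\e\log2,\qquad
v_\e(t,x)=-\infty\quad\text{for }|x|\geq\rho .
\end{equation}
Since $\e\zeta_\e'=K_2\zeta_\e\geq R\zeta_\e$, at points where $n_\e>\zeta_\e$
we have
\[
\e\p_t(n_\e-\zeta_\e)\leq L_\e\big[(n_\e-\zeta_\e)_+\big]+R\,(n_\e-\zeta_\e).
\]
Equivalently,
\begin{equation}\label{vesub}
\p_tv_\e\leq\He[v_\e]+R(x,I_\e(t))\qquad\text{wherever $t>0$ and }v_\e>-\infty .
\end{equation}

\smallskip
(ii) [The discontinuities of $I$] The average
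$\widetilde I_\e(t)=\e^{-1}\int_t^{t+\e}I$ is continuous, is at least $I(t^+)$,
and tends to $I$ almost everywhere. The continuous function
$g_\e=K_1|\widetilde I_\e-I_\e|$ therefore satisfies
\begin{equation}\label{ge}
R(x,I_\e(t))\leq R(x,I(t^+))+g_\e(t),\qquad\int_0^Tg_\e\,dt\to0,
\end{equation}
by \eqref{R2} and dominated convergence.

\smallskip
(iii) [Doubling the trait variable] Let $Q\subset[s,\infty)\times\R^d$ be
compact. Choose $T$ and $\lambda$ such that $t\leq T-1$ and $w\geq-\lambda$ on
$Q$. Fix $\delta\in(0,1)$, put $\theta=1-\delta$, and define on
$[s,T)\times\R^d\times\R^d$
\[
\Phi(t,x,y)=v_\e(t,x)-\theta w(t,y)-\frac{|x-y|^2}{2\delta}-\Gamma(t),\qquad
\Gamma(t)=\int_s^t(g_\e+C_*\delta)\,d\tau+\frac{\delta}{T-t}.
\]
The constant $C_*$ will depend only on $R$.

The function $\Phi$ is upper semicontinuous, and $w(t,y)\geq-C-2\al|y|$ for
$s\leq t\leq T$. By \eqref{veue}, either $\Phi\equiv-\infty$, in which case
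\eqref{Phi} below is trivial, or $\Phi$ attains a finite maximum at some
$(\bar t,\bar x,\bar y)$ with $|\bar x|\leq\rho$. From
$\Phi(\bar t,\bar x,\bar x)\leq\Phi(\bar t,\bar x,\bar y)$ and the Lipschitz
bound on $w$, we get $|\bar x-\bar y|\leq4\delta$. Thus
$p=(\bar x-\bar y)/\delta$ satisfies $|p|\leq4$.

We claim that $\bar t=s$ for small $\e$. Suppose that $\bar t>s$. Comparing the
maximum with $\Phi(\bar t,\bar x+h,\bar y)$ and with
$\Phi(\bar t,\bar x+h,\bar y+h)$ gives
\[
v_\e(\bar t,\bar x+h)-v_\e(\bar t,\bar x)\leq
\min\Big\{p\cdot h+\frac{|h|^2}{2\delta},\ 2\al\theta\,\ell(h)\Big\}
\qquad\text{for all }h\in\R^d .
\]
These are the hypotheses of Lemma \ref{lem:H}(ii), with $\Lambda=4/\delta$ and
$\beta=2\al\theta$. By \eqref{vesub} and \eqref{ge}, for $\e$ small in terms of
$\delta$,
\begin{equation}\label{one}
\p_tv_\e(\bar t,\bar x)\leq H(p)+\delta+R(\bar x,I(\bar t^{\,+}))+g_\e(\bar t).
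\end{equation}
On the other hand, $w-\vp$ has a local minimum at $(\bar t,\bar y)$, where
\[
\vp(t,y)=\frac1\theta\Big(v_\e(t,\bar x)-\frac{|\bar x-y|^2}{2\delta}
-\Gamma(t)\Big)
\]
is $C^1$ near that point. Since $H$ is convex and $H(0)=0$, we have
$\theta H(p/\theta)\geq H(p)$. Hence \eqref{super} gives
\begin{equation}\label{two}
\p_tv_\e(\bar t,\bar x)-\Gamma'(\bar t)\geq H(p)+\theta R(\bar y,I(\bar t^{\,+})).
\end{equation}
In particular $H(p)$ is finite. Subtracting \eqref{two} from \eqref{one}, and
using \eqref{R2} and $|\bar x-\bar y|\leq4\delta$, we find
$\Gamma'(\bar t)\leq g_\e(\bar t)+C_R\delta$, where $C_R$ depends only on $R$.
With the choice $C_*=C_R$, this contradicts the definition of $\Gamma$.

\smallskip
(iv) [Conclusion] We thus have $\bar t=s$. As $w(s,\cdot)$ is Lipschitz,
$|\bar x|\leq\rho$ and $|\bar x-\bar y|\leq4\delta$,
\begin{equation}\label{Phi}
\sup\Phi\leq\sup_{|x|\leq\rho}(u_\e-w)_+(s,x)+C\delta=C\delta+o(1),
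\end{equation}
with $C$ independent of $\delta$ and $\e$. Take $y=x$ in $\Phi$. On $Q$ we have
$\theta w\leq w+\lambda\delta$ and, by \eqref{ge}, $\Gamma\leq C\delta+o(1)$.
Therefore $v_\e\leq w+C\delta+o(1)$ uniformly on $Q$. Since $-\lambda\leq w$ on
$Q$, \eqref{veue} gives the same bound for $u_\e$. It remains to let $\e\to0$
and then $\delta\to0$. \qed

\section{Proof of Theorem \ref{th:main}}\label{sec:thm}

The convergence of $I_\e$ and $u_\e$, parts (a) and (e), and the supersolution
property of $u$ have been established above. Three assertions are left.

\medskip\noindent\textbf{[Minimality]} Let $w$ be a viscosity supersolution of
\eqref{HJ} satisfying \eqref{max}. By lower semicontinuity, redefining
$w(0,\cdot)$ by \eqref{trace} can only increase it. Then $w\in\cS(0)$ and
$w(0,\cdot)\geq u^0$. By \eqref{u0} and Proposition \ref{prop:upper},
$u=\lim u_\e\leq w$ for $t>0$.

\medskip\noindent\textbf{[The constraint]} We know that $u\leq0$. Fix $t>0$. By
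\eqref{bounds}, $\int_{|x|>r}n_\e(t,x)\,dx\to0$ for some large $r$. If
$u(t,\cdot)$ were negative on $\overline B_r(0)$, uniform convergence on this
ball would give $I_\e(t)\to0$, whereas $I_\e\geq I_m$. This proves (c).

\medskip\noindent\textbf{[The weak subsolution property]} Let $\vp$ be as in
(d), and add to it
\[
(t-t_0)^2+\frac\xi4\log(1+|x-x_0|^2).
\]
The maximum becomes strict and the first derivatives at $(t_0,x_0)$ do not
change. By \eqref{log}, condition \eqref{test} still holds with
$\beta=2\al-\xi/2$ in place of $2\al-\xi$.

Take $v_\e$ as in \eqref{ve}, with $T>t_0+r$ and $\lambda>-u(t_0,x_0)$. By
\eqref{veue}, $v_\e(t_0,x_0)\to u(t_0,x_0)$, and $v_\e-\vp$ attains its maximum
over $[t_0-r,t_0+r]\times\R^d$ at a point $(t_\e,x_\e)$ with $|x_\e|\leq\rho$.
Since
\[
(u_\e-\vp)(t_\e,x_\e)\geq(v_\e-\vp)(t_0,x_0)\longrightarrow(u-\vp)(t_0,x_0),
\]
the locally uniform convergence of $u_\e$ and the strictness of the maximum
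imply that $(t_\e,x_\e)\to(t_0,x_0)$. At $(t_\e,x_\e)$, the increments in $x$ of
$v_\e$ are bounded above by those of $\vp$. Hence \eqref{vesub} and Lemma
\ref{lem:H}(ii) give
\[
\p_t\vp(t_\e,x_\e)\leq H(D_x\vp(t_\e,x_\e))+R(x_\e,I_\e(t_\e))+o(1).
\]
By \eqref{test}, $|D_x\vp(t_0,x_0)|<2\al$, so $H$ is continuous at this vector.
Letting $\e\to0$ and using \eqref{Ipm}, we obtain
\[
\p_t\vp(t_0,x_0)-H(D_x\vp(t_0,x_0))\leq R(x_0,I(t_0^-))
=\limsup_{s\to t_0}R(x_0,I(s)),
\]
which is (d). \qed

\end{document}
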